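\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\msa}{\mathscr{A}}
\newcommand{\msb}{\mathscr{B}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\up}{\upharpoonright}
\newcommand{\MA}{\mathrm{MA}}

\begin{document}

\title{Restrictions of Martin's axiom and products of ccc posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Martin's axiom can fail even though it holds for posets with
property K and every ccc product of two posets has a factor with property K.
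More generally, the largest number of factors without property K in a ccc
product can be any prescribed positive integer. Hence the restrictions of
Martin's axiom to posets with ccc $n$th power form a strict hierarchy. The
models are ccc extensions of an arbitrary ground model, and in them every ccc
coloring of pairs has an uncountable homogeneous set.
\end{abstract}

\maketitle

\section{Introduction}

Martin's axiom (MA) grew out of the work of Solovay and Tennenbaum \cite{ST} on
Suslin's problem. If $\Psi$ is a property of posets, then $\MA_\kappa(\Psi)$
says the following.
\begin{itemize}
\item Any $\kappa$ dense subsets of a poset with property $\Psi$ are met by a
single filter.
\end{itemize}
We write $\MA(\Psi)$ when this holds for every $\kappa<2^\omega$, and we drop
$\Psi$ when it is the countable chain condition (ccc).

A poset has \emph{property} K if each of its uncountable subsets contains
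uncountably many pairwise compatible conditions. The product of such a poset
with a ccc poset is ccc. Under $\MA_{\omega_1}$ all ccc posets have property K.
Under CH, in contrast, there is for each $n$ a poset whose $n$th power is ccc
and whose $(n+1)$st power is not \cite{Galvin}. Let $\MA^{(n)}$ denote
$\MA(\{\pp:\pp^n\text{ is ccc}\})$, and call $\pp$ \emph{powerfully ccc} if
$\pp^n$ is ccc for all $n$. Then
\[
\MA=\MA^{(1)}\Rightarrow\MA^{(2)}\Rightarrow\MA^{(3)}\Rightarrow\cdots
\Rightarrow\MA(\text{powerfully ccc})\Rightarrow\MA(\mathrm K).
\]
There are also Ramsey-type fragments of $\MA_{\omega_1}$ (see \cite{TV},
\cite{Peng2}).
\begin{itemize}
\item $\mc K_n$: if $c:[\omega_1]^n\to2$ and the poset of finite
$0$-homogeneous sets is ccc, then $c$ has an uncountable $0$-homogeneous set.
\end{itemize}

The closest earlier results are two theorems of Peng. Answering a question of
Todorcevic \cite{Todorcevic91}, he proved in \cite{Peng1} that MA follows
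neither from MA(powerfully ccc) nor from $\MA^{(2)}$. His ccc forcing gives
$2^\omega=\kappa$ provided that
$\mathfrak b_{\omega_1}=\kappa=\kappa^{<\kappa}$ in the ground model, where
$\mathfrak b_{\omega_1}$ is the bounding number of $\omega_1^{\omega_1}$. Later,
by another construction \cite{Peng2}, he proved the consistency of
$\mc K_2+\MA_{\omega_1}(\mathrm K)+\neg\mc K_3$.

The first theorem separates the top two axioms of the chain above, and it
concerns powers of a single poset. This suggests two questions.

\begin{question}\label{q1}
Does $\MA^{(n+1)}$ imply $\MA^{(n)}$ for some $n\geq2$?
\end{question}

\begin{question}\label{q2}
Assume $\MA(\mathrm K)$, and assume that whenever $\pp\times\qq$ is ccc, one of
$\pp,\qq$ has property {\rm K}. Does {\rm MA} follow?
\end{question}

Our main theorem answers both negatively. Its case $n=1$ gives the conclusions
of both of Peng's theorems in one model.

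\begin{thm}\label{main}
Suppose $\omega_1<\kappa=\kappa^{<\kappa}$ and $1\leq n<\omega$. Then some ccc
poset forces the following.
\begin{enumerate}
\item $2^\omega=\kappa$, $\MA(\mathrm K)$ and $\mc K_2$ hold, and $\mc K_3$
fails.
\item There is a poset without property {\rm K} whose $n$th power is ccc.
\item No product of $n+1$ posets without property {\rm K} is ccc.
\end{enumerate}
In particular, $\MA^{(n+1)}$ holds and $\MA^{(n)}$ fails in the extension.
\end{thm}

Nothing is assumed about $\mathfrak b_{\omega_1}$. The remaining hypothesis
$\kappa=\kappa^{<\kappa}$ is necessary, because it follows from
$\MA(\mathrm K)+2^\omega=\kappa$. For $n=1$ we obtain a complete description of
the ccc products.

\begin{cor}\label{cor two}
It is consistent with $\MA(\mathrm K)+\neg\MA$ that the product of two ccc
posets is ccc if and only if one of them has property {\rm K}.
\end{cor}

In fact we determine all configurations of ccc products of countably many posets
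that can occur under MA(powerfully ccc)${}+\neg$CH. Call a non-empty set $\dd$
of finite sequences of positive integers \emph{admissible} if
\begin{itemize}
\item $\dd$ is closed under permutations and subsequences;
\item for each $l$, the number of occurrences of $l$ in members of $\dd$ is
bounded.
\end{itemize}
Under $\MA_{\omega_1}$(powerfully ccc), powerfully ccc posets have property K.
So if $\pp_1,\pp_2,\dots$ do not have property K, then the sequences
$\langle l_j:j<r\rangle$ for which $\prod_{j<r}\pp_{l_j}$ is ccc form an
admissible set. There is no further restriction.

\begin{thm}\label{general}
Suppose $\omega_1<\kappa=\kappa^{<\kappa}$ and $\dd$ is admissible. Then in some
ccc extension there are posets $\hh_l$, $1\leq l<\omega$, such that the
following hold.
\begin{enumerate}
\item $2^\omega=\kappa$ and {\rm MA(powerfully ccc)}.
\item $\hh_l$ does not have property {\rm K}. It is the poset of finite
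$0$-homogeneous sets of a coloring of $[\omega_1]^3$ with no uncountable
$0$-homogeneous set.
\item $\prod_{j<r}\hh_{l_j}$ is ccc iff $\langle l_j:j<r\rangle\in\dd$.
\item To each ccc poset $\qq$ without property {\rm K} one can assign a positive
integer $l(\qq)$ so that, whenever a product $\prod_{i<n}\qq_i$ of such posets
is ccc, $\langle l(\qq_i):i<n\rangle\in\dd$.
\item $\mc K_2$.
\end{enumerate}
\end{thm}

Theorem \ref{main} is the case where $\dd$ consists of all sequences of length
at most $n$. Two other choices of $\dd$ are worth recording. Taking all
sequences without repetitions, we see that $\MA^{(2)}$ is strictly weaker than
the hypothesis of Question \ref{q2}. Taking all sequences in which each $l$
occurs at most $l$ times, we get the following.

\begin{cor}
It is consistent that {\rm MA(powerfully ccc)} holds and $\MA^{(n)}$ fails for
every $n$.
\end{cor}

The strategy of either forcing with a ccc poset or destroying its chain
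condition goes back at least to Avraham and Shelah \cite{AS}. Several more
specific ideas come from \cite{Peng1}: preserving a statement (Res) that a
strong coloring realizes all patterns which have not been explicitly excluded,
the form of the poset $\mc R$ in Lemma \ref{key}, the use of blocks that no
homogeneous set can meet simultaneously, and the compactness step in Lemma
\ref{homogeneous}. The idea of protecting a coloring of triples while forcing
$\mc K_2$ is from \cite{Peng2}.

In \cite{Peng1} the excluded patterns are chosen in the course of the iteration,
and $\mathfrak b_{\omega_1}$ limits how long this can go on. Here they are all
chosen in advance, generically, along a tower of clubs. The tower puts an
ultrametric on the coordinates of an uncountable family of finite sets, and this
reduces the interaction between the exclusions to a finite problem. The
iteration then preserves one fixed statement, and products are analyzed entirely
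in the final model.

Section 2 introduces the ultrametrics and Section 3 constructs the model. Parts
(1)--(4) of Theorem \ref{general} are proved in Section 4, and part (5) in
Section 5.

\section{Preliminary}

Our notation for finite sets follows \cite{Peng1}. For finite
$a\subseteq\omega_1$, $a(i)$ is the $i$th element of $a$ and
$a[I]=\{a(i):i\in I\}$. We write $a<b$ if every element of $a$ is below every
element of $b$.

\begin{defn}
A \emph{family} is an uncountable set $\msa\subseteq[\omega_1]^N$, where
$1\leq N=N_\msa<\omega$, such that $a<b$ or $b<a$ for all distinct $a,b\in\msa$.
A \emph{subfamily} is an uncountable subset. A set $I\subseteq N_\msb$
\emph{embeds} $\msa$ in $\msb$ if $b[I]\in\msa$ for all $b\in\msb$.
\end{defn}

An $\omega_1$-sequence of non-empty finite subsets of $\omega_1$, in which each
ordinal appears only countably often, can be thinned out to a family. We also
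use the following standard facts. The second is the Dushnik--Miller theorem
\cite{DM}.

\begin{fact}\label{fact}
\begin{enumerate}
\item If $\pp$ is ccc and $p_\xi\leq p$ for $\xi<\omega_1$, then some $q\leq p$
forces that $p_\xi$ is in the generic filter for uncountably many $\xi$.
\item A graph on $\omega_1$ with no uncountable independent set has an infinite
complete subgraph.
\item If $F:\omega_1\to[\omega_1]^{<\omega}$, then there is an uncountable $X$
such that $\xi\notin F(\eta)$ for all distinct $\xi,\eta\in X$.
\item In a ccc extension, every club of $\omega_1$ contains a club of the ground
model.
\end{enumerate}
\end{fact}

By (1), if $\pp$ is ccc and $\MA_{\omega_1}$ holds for every cone
$\{p:p\leq q\}$ of $\pp$, then $\pp$ has \emph{precaliber $\omega_1$}: every
uncountable subset has an uncountable centered subset. In particular $\pp$ has
property K.

Write $E\subseteq^*E'$ if $E\setminus E'$ is countable.

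\begin{lem}\label{tower}
There are a regular $\lambda$ with $\omega_2\leq\lambda\leq2^{\omega_1}$ and
clubs $E_\gamma\subseteq\omega_1$, $\gamma<\lambda$, such that $E_0=\omega_1$,
$E_\delta\subseteq^*E_\gamma$ for $\gamma<\delta$, and no club $E$ satisfies
$E\subseteq^*E_\gamma$ for all $\gamma$.
\end{lem}
\begin{proof}
Start with $\omega_1$. At a successor step take the limit points of the last
club. At a limit step take a club that is $\subseteq^*$ all earlier ones, if
there is one. The clubs chosen are distinct, so the construction stops at a
limit ordinal below $(2^{\omega_1})^+$. Diagonal intersections show that its
cofinality exceeds $\omega_1$. Pass to a cofinal subsequence of regular length
beginning with $\omega_1$.
\end{proof}

Fix such a sequence in the ground model $V$. By Fact \ref{fact}(4) it keeps its
properties in all ccc extensions. For $\alpha\leq\beta<\omega_1$, let
$\alpha\sim_\gamma\beta$ (and $\beta\sim_\gamma\alpha$) mean that
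$E_\gamma\cap(\alpha,\beta]=\emptyset$. This is an equivalence relation whose
classes are countable intervals. We call them \emph{$\gamma$-cells}. If
$\gamma<\delta$, then above some countable ordinal $\sim_\gamma$ implies
$\sim_\delta$.

\begin{defn}
A family $\msa$ is \emph{uniform} if for all $i,j<N_\msa$ there is
$d(i,j)<\lambda$ such that
\begin{itemize}
\item $a(i)\sim_{d(i,j)}a(j)$ for all $a\in\msa$;
\item for each $\gamma<d(i,j)$, $a(i)\sim_\gamma a(j)$ for only countably many
$a\in\msa$.
\end{itemize}
\end{defn}

If $\gamma\geq d(i,j)$, then $a(i)\sim_\gamma a(j)$ for all but countably many
$a$. Hence $d$ is an ordinal-valued ultrametric on $N_\msa$: it is symmetric,
$d(i,j)=0$ iff $i=j$, and $d(i,k)\leq\max\{d(i,j),d(j,k)\}$. The \emph{diameter}
of $\msa$ is the largest value of $d$. Subfamilies have the same $d$, and
embeddings between uniform families preserve distances. If two sets of
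coordinates have diameter less than $\gamma$ and one distance between them is
$\gamma$, then all distances between them are $\gamma$.

\begin{lem}\label{uniform}
In every ccc extension of $V$, every family has a uniform subfamily.
\end{lem}
\begin{proof}
It is enough to treat one pair $i<j<N_\msa$. Suppose that for each $\gamma$,
$E_\gamma$ meets $(a(i),a(j)]$ for all but countably many $a\in\msa$. Let $E$ be
the club of all $\delta>0$ such that for every $\alpha<\delta$ some member of
$\msa$ is contained in $(\alpha,\delta)$. Since $E_\gamma$ is closed,
$E\subseteq^*E_\gamma$ for all $\gamma$, a contradiction. So there is a least
$\gamma$ for which $\{a\in\msa:a(i)\sim_\gamma a(j)\}$ is uncountable. Pass to
this subfamily.
\end{proof}

\section{Prescribing the damage to a strong coloring}

Fix $\kappa$ and $\dd$ as in Theorem \ref{general}. Note that
$\lambda\leq\kappa$.

\subsection{The coloring and the tags}

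A \emph{color} is a pair $(\zeta,l)\in\omega_1\times\omega$. We call $\zeta$ its
\emph{base} and $l$ its \emph{label}. Add, with finite conditions, a generic
coloring $\pi$ of $[\omega_1]^2$ such that
$\pi(\alpha,\beta)\in\max\{\alpha,\omega\}\times\omega$ for $\alpha<\beta$. Each
pair has only countably many possible values, so this forcing is ccc. Let
$V_0=V[\pi]$.

\begin{defn}
For $l\geq1$, $\hh_l$ is the set of finite $F\subseteq\omega_1$ that contain no
$\zeta<\alpha<\beta$ with $\pi(\alpha,\beta)=(\zeta,l)$, ordered by reverse
inclusion. A \emph{protected condition} is a sequence
$h=\langle(l_j,h_j):j<r\rangle$ with $\langle l_j:j<r\rangle\in\dd$ and
$h_j\in\hh_{l_j}$ for all $j<r$.
\end{defn}

A \emph{pattern on $N$} is a partial function from $N\times N$ to the colors. A
pair $a<b$ in $[\omega_1]^N$ \emph{realizes} the pattern $f$ if
$\pi(a(i),b(j))=f(i,j)$ for all $(i,j)\in\operatorname{dom}f$. If $f$ is a
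pattern on $m$ and $I,J\in[N]^m$, then $f^{I,J}$ is its copy inside $I\times J$,
given by $f^{I,J}(I(i),J(j))=f(i,j)$.

\begin{defn}
Let $a\in[\omega_1]^N$. A pattern $f$ on $N$ \emph{avoids} a protected condition
$h$ \emph{on $a$} if there are no $i,i',j,\zeta$ such that
\[
f(i,i')=(\zeta,l_j)\quad\text{and}\quad\zeta,a(i)\in h_j.
\]
The pair $(a,S)$ is \emph{safe} if $S$ is a finite set of non-empty patterns on
$N$ and every protected condition is avoided on $a$ by some member of $S$.
\end{defn}

Safety is absolute between $V_0$ and its extensions.

\begin{defn}
A \emph{tag} for a cell is either $\emptyset$ or a triple $(u_0,u_1,S)$ such
that $u_0<u_1$ are finite subsets of the cell of equal size, both $(u_k,S)$ are
safe, and all bases occurring in $S$ are below $\min u_0$. The \emph{support} of
the tag is $\emptyset$ or $u_0\cup u_1$, respectively.
\end{defn}

A cell has countably many tags. Over $V_0$ add, with finite conditions, a
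generic function $g$ that chooses a tag for each pair consisting of an ordinal
$\gamma<\lambda$ and a $\gamma$-cell. This forcing has property K. Let
$V_1=V_0[g]$. Then $\kappa^{<\kappa}=\kappa$ in $V_1$. We write
$g_\gamma(\alpha)$ for the tag chosen at level $\gamma$ for the $\gamma$-cell of
$\alpha$, and $g\up\beta$ for the part of $g$ at levels below $\beta$.

\begin{lem}\label{start}
In $V_1$, if $\msa$ is a family, then every pattern on $N_\msa$ is realized by a
pair from $\msa$.
\end{lem}
\begin{proof}
We first prove this for $V_0$. Fix a pattern $f$ and a condition $p$ forcing
that $\dot\msa$ is a family of sets of the appropriate size. Choose
$p_\xi\leq p$ forcing $a_\xi\in\dot\msa$, where the $a_\xi$ form a family above
all bases occurring in $f$. Let $w_\xi$ consist of $a_\xi$ and the ordinals in
the pairs of $\operatorname{dom}p_\xi$. We may assume that the $w_\xi$ form a
$\Delta$-system whose root misses every $a_\xi$, and that the $p_\xi$ agree on
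pairs from the root. If $a_\xi<a_\eta$, then $p_\xi\cup p_\eta$ is a condition
that colors no pair between $a_\xi$ and $a_\eta$. Extend it according to $f$.

The statement is preserved by any forcing with property K: choose $p_\xi,a_\xi$
as above, make the $p_\xi$ pairwise compatible by thinning out, and apply the
statement to the remaining $a_\xi$.
\end{proof}

\subsection{Closed families and consistent patterns}

For the rest of this section we work in an arbitrary ccc extension of $V_1$.

\begin{defn}
A uniform family $\msa$ is \emph{closed} if the following hold whenever
$i\neq j$ are below $N_\msa$ and $\gamma=d(i,j)$.
\begin{itemize}
\item[(C1)] For all $a\in\msa$, the support of $g_\gamma(a(i))$ is contained in
$a$.
\item[(C2)] For all $U_0,U_1\subseteq N_\msa$ and all $S$, the equation
\begin{equation}\tag{$*$}
g_\gamma(a(i))=(a[U_0],a[U_1],S)
\end{equation}
holds either for all $a\in\msa$ or for only countably many.
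\end{itemize}
A \emph{clause} of $\msa$ of \emph{level} $\gamma$ is a tuple
$(\gamma,U_0,U_1,S)$ such that $U_0,U_1\subseteq N_\msa$ have diameter less than
$\gamma$, the distance between them is $\gamma$, and $(*)$ holds for all
$a\in\msa$ and $i\in U_0\cup U_1$.
\end{defn}

If a coordinate of one clause of level $\gamma$ is within distance $\gamma$ of a
coordinate of another clause of level $\gamma$, then the two clauses are equal.
Indeed, for all but countably many $a$ they describe the tag of the same cell.
Every family of singletons is closed and has no clauses.

\begin{lem}\label{closure}
Every family can be embedded in a closed family.
\end{lem}
\begin{proof}
Call a uniform family \emph{tidy} if for each $i\neq j$ the support of
$g_{d(i,j)}(a(i))$ is contained in $a$ either for all members $a$ or for none.
In the second case call $d(i,j)$ a \emph{defect}. Every family has a tidy
subfamily. A tidy family without defects has a closed subfamily: for each
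$i\neq j$ in turn, if some instance of $(*)$ holds uncountably often, keep only
the members that satisfy it.

Since the ordinals are well-founded, it now suffices to embed a tidy family
$\msa$ with largest defect $\gamma$ in a tidy family all of whose defects are
below $\gamma$. Enlarge each $a\in\msa$ by the supports of $g_\gamma(a(i))$ for
all $i<N_\msa$. Each new point lies in the $\gamma$-cell of an old one, and
cells are countable. So the enlarged sets can be thinned out to a tidy family
$\msb$ in which the old points occupy a fixed set $I$ of coordinates, and such
that for each $i<N_\msb$ there is $i^*\in I$ with $b(i)\sim_\gamma b(i^*)$ for
all $b\in\msb$.

Suppose $d(i,j)=\delta\geq\gamma$ in $\msb$. For all but countably many $b$ we
have $g_\delta(b(i))=g_\delta(b(i^*))$. If $\delta=\gamma$, the support of this
tag is contained in $b$ by construction. If $\delta>\gamma$, then
$d(i^*,j^*)=\delta$, and the support is contained in $b[I]$ because $\delta$ is
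not a defect of $\msa$. Thus $\delta$ is not a defect of $\msb$.
\end{proof}

Let $\msa$ be closed and $N=N_\msa$. Give $N\times N$ the ultrametric
\[
\rho((i,j),(i',j'))=\max\{d(i,i'),d(j,j')\}.
\]
A \emph{match} of level $\gamma$ is a pair $(C,C')$ of possibly equal clauses
\[
C=(\gamma,U_0,U_1,S),\qquad C'=(\gamma,U'_0,U'_1,S)
\]
with $|U_0|=|U'_0|$. For $k<2$, its $k$th \emph{side} is the set of points of
$N\times N$ at distance less than $\gamma$ from $U_k\times U'_k$. The
\emph{options} on this side are the patterns $e^{U_k,U'_k}$ for $e\in S$. Two
observations will be used.
\begin{itemize}
\item[(M1)] Each side is a ball $\{z:\rho(y,z)<\gamma\}$. By the remark before
Lemma \ref{closure}, such a ball is a side of at most one match of level
$\gamma$.
\item[(M2)] If $(i,j)$ and $(i',j')$ lie on opposite sides, then
$d(i,i')=d(j,j')=\gamma$.
\end{itemize}

\begin{defn}
A pattern $f$ on $N$ \emph{violates} a match if $\operatorname{dom}f$ meets both
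sides and $f$ extends no option on either side. By recursion on $\gamma$, a
match of level $\gamma$ is a \emph{constraint} if none of its options violates a
constraint of level less than $\gamma$. A pattern is \emph{consistent} for
$\msa$ if it violates no constraint.
\end{defn}

The domain of an option of a match of level $\gamma$ has diameter less than
$\gamma$. So by (M2), a match is a constraint iff all its options are
consistent.

A closed family remains closed, with the same distances and clauses, when we
pass to a subfamily or to a further ccc extension. Therefore it also keeps the
same constraints and the same consistent patterns. Next we consider embeddings.
If $I$ embeds $\msa$ in $\msb$, both are closed, and $C=(\gamma,U_0,U_1,S)$ is a
clause of $\msa$, then $C^I=(\gamma,I[U_0],I[U_1],S)$ is a clause of $\msb$.

\begin{lem}\label{transfer}
Suppose $\msa,\msb$ are closed and both $I$ and $J$ embed $\msa$ in $\msb$.
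\begin{enumerate}
\item A match $(C,C')$ of $\msa$ is a constraint iff $(C^I,C'^J)$ is a
constraint of $\msb$.
\item A pattern $f$ is consistent for $\msa$ iff $f^{I,J}$ is consistent for
$\msb$.
\end{enumerate}
\end{lem}
\begin{proof}
Embeddings preserve distances, and the options of $(C^I,C'^J)$ are the copies of
the options of $(C,C')$. So $f$ violates $(C,C')$ iff $f^{I,J}$ violates
$(C^I,C'^J)$.

We claim that every match $(D,D')$ of $\msb$ violated by a pattern of the form
$f^{I,J}$ equals $(C^I,C'^J)$ for some match $(C,C')$ of $\msa$. Write
$D=(\gamma,T_0,T_1,S)$. Since $I\times J$ meets both sides, there are
$i_0,i_1\in I$ with $i_k$ at distance less than $\gamma$ from $T_k$. Then
$d(i_0,i_1)=\gamma$, and
\[
g_\gamma(b(i_0))=(b[T_0],b[T_1],S)
\]
for all but countably many $b\in\msb$. Applying (C1) to $b[I]\in\msa$ gives
$T_0\cup T_1\subseteq I$. By (C2), $D=C^I$ for a clause $C$ of $\msa$. The same
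argument applies to $D'$ and $J$, which proves the claim.

Now (1) follows by induction on the level, applying the two preceding paragraphs
to the options of $(C,C')$. Then (2) follows by applying them to $f$.
\end{proof}

The next lemma is the reason for giving a constraint two sides.

\begin{lem}\label{extension}
Suppose $\msa$ is closed, $a\in\msa$ and $h$ is a protected condition. Every
consistent pattern that avoids $h$ on $a$ extends to a consistent pattern with
domain $N_\msa\times N_\msa$ that avoids $h$ on $a$. In particular, taking $h$
empty, every consistent pattern has a total consistent extension.
\end{lem}
\begin{proof}
Let $f$ be a maximal extension that is consistent and avoids $h$ on $a$. A
pattern defined at one point is consistent, and the color $(0,0)$ never affects
avoidance, since labels in $\dd$ are positive. So $f\neq\emptyset$. Suppose that
some $y$ is not in $\operatorname{dom}f$. Let $z\in\operatorname{dom}f$ be
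nearest to $y$, and put
\[
\gamma=\rho(y,z),\qquad Y=\{x:\rho(x,y)<\gamma\}.
\]
Then $Y\cap\operatorname{dom}f=\emptyset$.

If $Y$ is a side of a constraint of level $\gamma$, this constraint is unique by
(M1). Say $Y$ is its $k$th side and its first clause is $(\gamma,U_0,U_1,S)$.
Since $(a[U_k],S)$ is safe, some option $e$ on this side avoids $h$ on $a$. If
$Y$ is not such a side, let $e$ be the pattern with domain $\{y\}$ and value
$(0,0)$. In both cases $\emptyset\neq\operatorname{dom}e\subseteq Y$, $e$ is
consistent, and $f\cup e$ avoids $h$ on $a$.

To contradict maximality, we show that $f\cup e$ is consistent. Consider a
constraint of level $\delta$ and points $x,x'\in\operatorname{dom}(f\cup e)$ on
opposite sides of it. If both are in $\operatorname{dom}f$, or both are in
$\operatorname{dom}e$, then $f$ or $e$ extends an option. So assume
$x\in\operatorname{dom}e$ and $x'\in\operatorname{dom}f$. Then
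$\delta=\rho(x,x')\geq\gamma$. If $\delta>\gamma$, then $z$ is on the same side
as $x$. Hence $\operatorname{dom}f$ meets both sides and $f$ extends an option.
If $\delta=\gamma$, then the side containing $x$ is $Y$, and $e$ is an option.
\end{proof}

\subsection{The iteration}

\begin{defn}
A poset $\qq$ is \emph{good} if for every closed family $\msa$, every pattern
$f$ consistent for $\msa$ and all $q_a\in\qq$ $(a\in\msa)$, there is a pair
$a<b$ in $\msa$ that realizes $f$ and for which $q_a,q_b$ are compatible. We
write {\rm(Res)} for the statement that the trivial poset is good.
\end{defn}

By Lemma \ref{start}, (Res) holds in $V_1$.

\begin{lem}\label{good}
\begin{enumerate}
\item A good poset is ccc and forces {\rm(Res)}.
\item Under {\rm(Res)}, every poset with property {\rm K} is good.
\item Under {\rm(Res)}, every finite support iteration of good posets is good.
\end{enumerate}
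\end{lem}
\begin{proof}
(1) For the ccc, use the family $[\omega_1]^1$ and the empty pattern. Suppose
$q$ forces that $\dot\msa$ is closed and $f$ is consistent for it. Choose a
family $\msa_0$ and conditions $q_a\leq q$ forcing $a\in\dot\msa$, for
$a\in\msa_0$. Let $I$ embed $\msa_0$ in a closed family $\msb$. By Fact
\ref{fact}(1), take a generic $G$ for which $\msb_G=\{b\in\msb:q_{b[I]}\in G\}$
is uncountable. In the extension, $I$ embeds $\dot\msa^G$ in $\msb_G$. By Lemma
\ref{transfer}, $f^{I,I}$ is consistent for $\msb_G$, and hence for $\msb$.
Goodness now gives $b<b'$ realizing $f^{I,I}$ such that $q_{b[I]}$ and
$q_{b'[I]}$ have a common extension. This extension forces that $f$ is realized
in $\dot\msa$.

(2) Apply (Res) to a subfamily on which the $q_a$ are pairwise compatible.

(3) We use induction on the length. For the successor step, suppose that $\pp$
is good and forces $\dot\qq$ to be good, and that $\msa$, $f$ and
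$(p_a,\dot q_a)$ are given. Take a generic $G\subseteq\pp$ for which
$\{a:p_a\in G\}$ is uncountable, and apply the goodness of $\dot\qq^G$ to this
subfamily. The resulting pair is as required. At a limit step, thin out so that
the supports form a $\Delta$-system, and choose a stage $\delta$ above its root.
Two of the conditions are compatible as soon as their restrictions to $\delta$
are, so the induction hypothesis applies.
\end{proof}

\begin{prop}\label{iteration}
Assume {\rm(Res)} and $\omega_1<\mu=\mu^{<\mu}$. Then some good poset forces
$2^\omega=\mu$ and $\MA(\mathrm{good})$.
\end{prop}
\begin{proof}
Use a finite support iteration of length $\mu$ with the usual bookkeeping, so
that every poset on an ordinal below $\mu$ in the final model is considered
cofinally often. At each stage, force with the poset under consideration if it
is good, and with the trivial poset otherwise. By Lemma \ref{good} and
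induction, the iteration is good. It forces $2^\omega=\mu$, since it has a dense
set of size $\mu$ and Cohen forcing is used cofinally often.

In the final model, let $\qq$ be good and let fewer than $\mu$ dense sets be
given. Take an elementary substructure $\qq'$ of size less than $\mu$ of $\qq$
with these sets as predicates. Compatibility in $\qq'$ agrees with compatibility
in $\qq$, so $\qq'$ is good. A copy of $\qq'$, together with the traces of the
dense sets, belongs to an intermediate model. It is good in that model and in
all later ones, because their closed families and consistent patterns remain
such in the final model. So it is used at some later stage, and the generic
filter added there generates the required filter on $\qq$.
\end{proof}

\section{Products of ccc posets}

Let $W$ be the extension of $V_1$ given by Proposition \ref{iteration} with
$\mu=\kappa$. It is a ccc extension of $V$ that satisfies (Res),
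$\MA(\mathrm{good})$ and $2^\omega=\kappa$. In this section and the next we work
in $W$.

Every cone of a good poset is good, so good posets have precaliber $\omega_1$.
Together with Lemma \ref{good}(2), this gives
\[
\text{good}\iff\text{property K}\iff\text{precaliber }\omega_1.
\]
In particular $\MA(\mathrm K)$ holds.

\begin{lem}\label{protected}
If $\langle l_j:j<r\rangle\in\dd$, then $\prod_{j<r}\hh_{l_j}$ is ccc.
\end{lem}
\begin{proof}
Let $\langle h^\xi_j:j<r\rangle$, $\xi<\omega_1$, be distinct conditions.
Thinning out, we may assume the following.
\begin{enumerate}
\item $\bigcup_jh^\xi_j=w\cup v_\xi$, where $w<v_\xi<v_\eta$ for $\xi<\eta$ and
the $v_\xi$ form a family.
\item Neither $h_j^\xi\cap w$ nor the set of positions of $h^\xi_j\setminus w$
in $v_\xi$ depends on $\xi$.
\item If $\xi\neq\eta$, then no pair from $v_\eta$ has a color whose base is in
$v_\xi$.
\end{enumerate}
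For (3) we used Fact \ref{fact}(3). By Lemma \ref{closure} we may also assume
that $v_\xi=b_\xi[I]$, where $\{b_\xi:\xi<\omega_1\}$ is closed. By Lemma
\ref{extension}, some total consistent pattern $f$ avoids
$\langle(l_j,h_j^0):j<r\rangle$ on $b_0$. By (Res), it is realized by a pair
$b_\xi<b_\eta$ lying above all bases that occur in $f$.

We check that $h_j^\xi\cup h_j^\eta\in\hh_{l_j}$ for each $j$. Suppose that
$\zeta<\alpha<\beta$ are in this union and $\pi(\alpha,\beta)=(\zeta,l_j)$. The
triple must meet both $v_\xi$ and $v_\eta$. So $\beta\in v_\eta$, and
$\alpha\in v_\xi$ by (3). Write $\alpha=b_\xi(i)$ and $\beta=b_\eta(i')$. Then
$f(i,i')=(\zeta,l_j)$, so $\zeta$ lies below $b_\xi$ and hence in $w$. By (2),
both $\zeta$ and $b_0(i)$ are in $h_j^0$. This contradicts the choice of $f$.
\end{proof}

To show that other products are not ccc, we need to know that the tags, although
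chosen in advance, anticipate the families of $W$.

\begin{lem}\label{guess}
Suppose $\msa$ is uniform, $(a,S)$ is safe for all $a\in\msa$, and $\Gamma$ is a
graph on $\msa$ with no uncountable independent set. Then there is a uniform
family $\msa'$ whose diameter $\gamma$ exceeds that of $\msa$, such that every
member of $\msa'$ has the form $a\cup b$, where $a<b$ are adjacent in $\Gamma$
and $g_\gamma(a(0))=(a,b,S)$.
\end{lem}
\begin{proof}
Work in $V_1$. Let $p$ be a condition of the iteration that forces the
hypotheses for $\dot\msa,\dot\Gamma$ and decides $S$, $N_{\dot\msa}$ and the
ultrametric $d$ of $\dot\msa$. Let $\delta$ be the largest value of $d$. It
suffices to find an extension of $p$ forcing the conclusion.

Choose $p_\xi\leq p$ forcing $a_\xi\in\dot\msa$, where $a_\xi<a_\eta$ for
$\xi<\eta<\omega_1$ and $a_0$ lies above all bases in $S$. Each $(a_\xi,S)$ is
safe, and $a_\xi(i)\sim_{d(i,j)}a_\xi(j)$ for all $i,j$. Let $\Gamma'$ be the
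set of pairs $\xi<\eta$ such that some $p_{\xi\eta}\leq p_\xi,p_\eta$ forces
$a_\xi$ and $a_\eta$ to be adjacent. By Fact \ref{fact}(1), $\Gamma'$ has no
uncountable independent set.

The forcing that adds $g$ is ccc and $\lambda>\omega_1$ is regular. So there is
$\beta$ with $\delta<\beta<\lambda$ such that $\Gamma'$ and
$\langle a_\xi:\xi<\omega_1\rangle$ belong to $V_0[g\up\beta]$. In this model,
choose a family of unions $a_\xi\cup a_\eta$ such that $(\xi,\eta)\in\Gamma'$
and no $\beta$-cell meets both $a_\xi$ and $a_\eta$. Thin it out to a uniform
family $\msa^*$, of diameter $\gamma$ say. Each half has diameter at most
$\delta$, and the distance between the halves exceeds $\beta$. Hence
$\gamma>\beta$. Thinning again, we may assume that each member of $\msa^*$ lies
in a single $\gamma$-cell, and that different members lie in different cells.

For $a_\xi\cup a_\eta\in\msa^*$, the triple $(a_\xi,a_\eta,S)$ is a tag for the
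corresponding cell. Since $g_\gamma$ is generic over $V_0[g\up\beta]$, it
chooses this tag for uncountably many members of $\msa^*$. Back in $V_1$, apply
Fact \ref{fact}(1) to the conditions $p_{\xi\eta}$ attached to these members.
\end{proof}

The following is the key property of $W$. Given a safe set of consistent
patterns in place of a single pattern, every ccc poset behaves like a good one.

\begin{lem}\label{key}
Suppose $\msa$ is closed, every member of $S$ is consistent for $\msa$, and
$(a,S)$ is safe for all $a\in\msa$. If $\qq$ is ccc and $q_a\in\qq$ for
$a\in\msa$, then some pair $a<b$ in $\msa$ realizes a member of $S$ and has
$q_a,q_b$ compatible.
\end{lem}
\begin{proof}
Apply Lemma \ref{guess} to the graph in which $a,b$ are adjacent when $q_a,q_b$
are compatible. We obtain $\msa'$ and $\gamma$. Let $I$ embed $\msa'$ in a
closed family $\msb$, and let $U_0<U_1$ be the two halves of $I$. Then
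$C=(\gamma,U_0,U_1,S)$ is a clause of $\msb$. Each $U_k$ embeds $\msa$ in
$\msb$, so the options of $(C,C)$ are consistent by Lemma \ref{transfer}. Thus
$(C,C)$ is a constraint.

Let $\mc R$ be the poset of finite $r\subseteq\msb$ such that every pair $b<b'$
in $r$ realizes an option of $(C,C)$, ordered by reverse inclusion.\medskip

\textbf{Claim.} $\mc R$ is good.
\begin{proof}[Proof of Claim.]
Let $\ms C$ be closed, let $f$ be consistent for $\ms C$, and let $r_c\in\mc R$
for $c\in\ms C$. We may assume that the $r_c$ form a $\Delta$-system. Removing
its root does not change compatibility, so assume that they are pairwise
disjoint and all have size $t$. Thin out the sets $c\cup\bigcup r_c$ to a family
in which $c$ and the members of $r_c$ have fixed positions, and apply Lemma
\ref{closure}. We get a closed family $\ms X$, an embedding $J$ of $\ms C$ in
$\ms X$, and embeddings $J_s$ $(s<t)$ of $\msb$ in $\ms X$ such that
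\[
r_{x[J]}=\{x[J_s]:s<t\}\quad\text{for all }x\in\ms X.
\]
By Lemmas \ref{transfer} and \ref{extension}, $f^{J,J}$ extends to a total
pattern $F$ consistent for $\ms X$. For all $s,s'<t$, the match
$(C^{J_s},C^{J_{s'}})$ is a constraint by Lemma \ref{transfer}, so $F$ extends
one of its options.

By (Res), some pair $x<y$ in $\ms X$ realizes $F$. Then $x[J]<y[J]$ realizes
$f$, and each pair $x[J_s]<y[J_{s'}]$ realizes an option of $(C,C)$. Hence
$r_{x[J]}\cup r_{y[J]}\in\mc R$.
\end{proof}

So $\mc R$ has property K. Applying this to the singletons, we find a subfamily
$\msb'$ of $\msb$ in which every pair realizes an option of $(C,C)$. For each
$b\in\msb'$ choose a common extension of $q_{b[U_0]}$ and $q_{b[U_1]}$. Since
$\qq$ is ccc, these extensions are compatible for some $b<b'$ in $\msb'$. For
some $k<2$ the pair $b[U_k]<b'[U_k]$ realizes a member of $S$, and this pair is
as required.
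\end{proof}

Call $X\subseteq\omega_1$ \emph{$l$-free} if all its finite subsets are in
$\hh_l$. Say that a poset $\qq$ \emph{omits} the color $\sigma$ if there are an
uncountable $X\subseteq\omega_1$ and $q_\alpha\in\qq$ $(\alpha\in X)$ such that
$\pi(\alpha,\beta)\neq\sigma$ whenever $\alpha<\beta$ and $q_\alpha,q_\beta$ are
compatible.

By (Res) for families of singletons, $\pi$ takes every color on every
uncountable set. Hence no uncountable set is $l$-free, and a poset that omits a
color does not have property K. The conditions $\{0,\alpha\}$ for $\alpha>0$
show that $\hh_l$ omits $(0,l)$.

\begin{lem}\label{homogeneous}
Suppose $\qq$ is ccc and does not have property {\rm K}. Then for some $l\geq1$,
some condition of $\qq$ forces that there is an uncountable $l$-free set.
Consequently $\qq$ omits a color with label $l$.
\end{lem}
\begin{proof}
Let $\msa$, $f$ and $\langle q_a:a\in\msa\rangle$ witness that $\qq$ is not
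good. Since $\qq$ is ccc, $f\neq\emptyset$. Let $L$ be the finite set of
positive labels occurring in $f$. Choose $m$ such that no $l\in L$ occurs more
than $m$ times in a member of $\dd$. Say that $\ms F\subseteq\msa$ is
\emph{covered} if there is a map
\[
a\mapsto(l_a,k_a,i_a)\in L\times m\times N_\msa\qquad(a\in\ms F)
\]
such that $\{a(i_a):l_a=l,\ k_a=k\}$ is $l$-free for every $(l,k)\in L\times m$.
\medskip

\textbf{Claim.} There is $\delta<\omega_1$ such that a finite
$\ms F\subseteq\msa$ is covered whenever its members lie above $\delta$ and
$\{q_a:a\in\ms F\}$ has a lower bound.
\begin{proof}[Proof of Claim.]
Otherwise there are counterexamples above every $\delta$. Thin out their unions
to a family and embed it in a closed family $\msb$. We get embeddings $I_s$
$(s<t)$ of $\msa$ in $\msb$ such that for every $b\in\msb$, the set
$\{b[I_s]:s<t\}$ is not covered and the conditions $q_{b[I_s]}$ have a lower
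bound $q'_b$. The members of $S=\{f^{I_s,I_s}:s<t\}$ are consistent for $\msb$
by Lemma \ref{transfer}.

Let $b\in\msb$ and let $h$ be a protected condition. Some $b[I_s]$ is disjoint
from all $h_j$ with $l_j\in L$, since otherwise these $h_j$ would show that
$\{b[I_s]:s<t\}$ is covered. For this $s$, $f^{I_s,I_s}$ avoids $h$ on $b$. So
$(b,S)$ is safe. By Lemma \ref{key}, there are $b<b'$ and $s$ such that
$q'_b,q'_{b'}$ are compatible and $b[I_s]<b'[I_s]$ realizes $f$. This
contradicts the choice of the $q_a$.
\end{proof}

Take a generic $G\subseteq\qq$ for which
$\msa_G=\{a\in\msa:\min a>\delta,\ q_a\in G\}$ is uncountable. Every finite
subset of $\msa_G$ is covered. By compactness of
$(L\times m\times N_\msa)^{\msa_G}$, the whole of $\msa_G$ is covered in $W[G]$.
One of the resulting $l$-free sets is uncountable.

So some $q$ forces that $\dot X$ is an uncountable $l$-free set, and we may
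assume that $q$ decides $\zeta=\min\dot X$. There are uncountably many
$\alpha>\zeta$ for which some $q_\alpha\leq q$ forces $\alpha\in\dot X$. These
conditions show that $\qq$ omits $(\zeta,l)$.
\end{proof}

\begin{lem}\label{transversal}
Suppose $X_0,\dots,X_{n-1}\subseteq\omega_1$ are uncountable and $\sigma_{ij}$,
$i<j<n$, are colors. Then there are $x_0<\dots<x_{n-1}$ such that $x_i\in X_i$
and $\pi(x_i,x_j)=\sigma_{ij}$ for all $i<j<n$.
\end{lem}
\begin{proof}
We first build a uniform family $\msa\subseteq[\omega_1]^n$ and ordinals
$0=\gamma_0<\dots<\gamma_{n-1}$ such that $a(i)\in X_i$ for all $a\in\msa$, and
$d(i,j)=\gamma_j$ for $i<j$. Start with $[X_0]^1$. Given a family with $j$
coordinates, append to each member a point of $X_j$ beyond the
$\gamma_{j-1}$-cell of its maximum, and thin out to a uniform family. The new
coordinate is at the same distance $\gamma_j>\gamma_{j-1}$ from all old ones.

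If $i<j$, $i'<j'$ and $(i,j)\neq(i',j')$, then $d(i,i')\neq d(j,j')$. Indeed, if
$j=j'$, then $d(j,j')=0<d(i,i')$. If $j\neq j'$, then
\[
d(i,i')\leq\gamma_{\max\{i,i'\}}<\gamma_{\max\{j,j'\}}=d(j,j').
\]
Let $I$ embed $\msa$ in a closed family $\msb$, and define
$f(I(i),I(j))=\sigma_{ij}$ for $i<j<n$. By (M2), $\operatorname{dom}f$ does not
meet both sides of any match, so $f$ is consistent. By (Res), every subfamily of
$\msb$ contains a pair realizing $f$. By Fact \ref{fact}(2), there are
$b_0<\dots<b_{n-1}$ in $\msb$ any two of which realize $f$. Put $x_i=b_i(I(i))$.
\end{proof}

\begin{lem}\label{product}
Suppose that $\qq_i$ omits $(\zeta_i,k_i)$ for each $i<n$, and that
$\prod_{i<n}\qq_i$ is ccc. Then $\langle k_i:i<n\rangle\in\dd$.
\end{lem}
\begin{proof}
We may assume $n\geq1$. Let $\langle q^i_\alpha:\alpha\in X_i\rangle$ witness
that $\qq_i$ omits $(\zeta_i,k_i)$. Applying Lemma \ref{transversal} to tails of
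the $X_i$, we get a family $\msa\subseteq[\omega_1]^n$ above all $\zeta_i$ such
that for $a\in\msa$,
\begin{equation}\tag{$**$}
a(i)\in X_i\ \text{ for }i<n,\qquad
\pi(a(i),a(i'))=(\zeta_i,k_i)\ \text{ for }i<i'<n.
\end{equation}
Let $I$ embed $\msa$ in a closed family $\msb$. Let $e_i$ be the pattern defined
only at $(I(i),I(i))$, with value $(\zeta_i,k_i)$, and let $S=\{e_i:i<n\}$. Each
$e_i$ is consistent. For $b\in\msb$ put $q_b=\langle q^i_{b(I(i))}:i<n\rangle$.
If $b<b'$ realizes $e_i$, then $q_b$ and $q_{b'}$ are incompatible in coordinate
$i$. So by Lemma \ref{key}, $(b,S)$ is not safe for some $b\in\msb$.

Put $a=b[I]$, and fix a protected condition $\langle(l_j,h_j):j<r\rangle$ that
no $e_i$ avoids on $b$. For each $i<n$ there is $j(i)<r$ with
\[
l_{j(i)}=k_i\quad\text{and}\quad\zeta_i,a(i)\in h_{j(i)}.
\]
If $i<i'$ and $j(i)=j(i')$, then $\zeta_i<a(i)<a(i')$ all belong to
$h_{j(i)}\in\hh_{k_i}$, contradicting $(**)$. So $i\mapsto j(i)$ is injective.
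Hence $\langle k_i:i<n\rangle$ is a permutation of a subsequence of
$\langle l_j:j<r\rangle$, and it belongs to $\dd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)--(4)]
Part (2) follows from the remarks before Lemma \ref{homogeneous}. The coloring
gives $\zeta<\alpha<\beta$ the value $1$ iff $\pi(\alpha,\beta)=(\zeta,l)$.
Since $\hh_l$ omits $(0,l)$, Lemmas \ref{protected} and \ref{product} give (3).
For (4), let $l(\qq)$ be a label provided by Lemma \ref{homogeneous}, and apply
Lemma \ref{product}. Finally, $l(\qq)$ occurs boundedly often in members of
$\dd$. So by (4), every powerfully ccc poset has property K, and (1) follows
from $\MA(\mathrm K)$.
\end{proof}

\section{Colorings of pairs}

In the poset of finite $0$-homogeneous sets of a coloring of pairs, any three
pairwise compatible conditions have a common extension. If this poset has
property K, then applying that property to the singletons gives an uncountable
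$0$-homogeneous set. So the next proposition proves Theorem \ref{general}(5).
The ultrafilter step in its proof is modeled on the argument of Baumgartner,
Malitz and Reinhardt for specializing trees \cite{BMR}.

\begin{prop}
In $W$, suppose that $\qq$ is ccc and any three pairwise compatible conditions
of $\qq$ have a common extension. Then $\qq$ has property {\rm K}.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{homogeneous}, some $q$ forces that $\dot X$ is an
uncountable $l$-free set, where $l\geq1$. Let $X$ be the uncountable set of
those $\alpha$ for which some $q_\alpha\leq q$ forces $\alpha\in\dot X$. Call
distinct $\alpha,\beta\in X$ \emph{adjacent} if $q_\alpha,q_\beta$ are
compatible. By the assumption on $\qq$,
\begin{enumerate}
\item if $\zeta<\alpha<\beta$ are pairwise adjacent, then
$\pi(\alpha,\beta)\neq(\zeta,l)$.
\end{enumerate}

This graph has no uncountable independent set. So the poset of its finite
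independent sets does not have property K, and by Section 4 some finite power of
that poset has an uncountable antichain. Take the union of the coordinates of
each member of the antichain. Thin these unions out to a $\Delta$-system on
whose root each coordinate has a constant trace, and remove the root. We obtain
a family $\msa$ of subsets of $X$ with an edge between any two of its members.

Let $\mc U$ be an ultrafilter on $\msa$ containing no countable set. For each
$a\in\msa$ there are $i,j<N_\msa$ such that
\[
\{b\in\msa:a(i)\text{ is adjacent to }b(j)\}\in\mc U.
\]
One pair $(i,j)$ works for uncountably many $a$. Let $Y$ be the set of the
corresponding points $a(i)$. Then
\begin{enumerate}\setcounter{enumi}{1}
\item every finite subset of $Y$ has uncountably many common neighbors.
\end{enumerate}

Let $m\geq1$ bound the number of occurrences of $l$ in members of $\dd$. No
uncountable set is $l$-free, so $Y$ is not a union of $m$ $l$-free sets. By
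compactness, some finite $Z\subseteq Y$ is not such a union either. Let $\msb$
be the family of all $\{\alpha\}$ such that $\alpha>\max Z$ is adjacent to every
point of $Z$. For $\zeta\in Z$ let $e_\zeta$ be the pattern on $1$ with value
$(\zeta,l)$, and let $S=\{e_\zeta:\zeta\in Z\}$.

If $h$ is a protected condition, then some $\zeta\in Z$ belongs to no $h_j$ with
$l_j=l$. This $e_\zeta$ avoids $h$ on every singleton. Hence $(b,S)$ is safe for
all $b\in\msb$. By Lemma \ref{key}, there are $\zeta\in Z$ and adjacent
$\alpha<\beta$ with $\{\alpha\},\{\beta\}\in\msb$ and
$\pi(\alpha,\beta)=(\zeta,l)$. This contradicts (1).
\end{proof}

This completes the proof of Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to the set $\dd$ of all sequences of positive
integers of length at most $n$. The poset $\hh_1$ witnesses (2) and the failure
of $\mc K_3$. The factors of a ccc product are ccc, so (3) follows from Theorem
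\ref{general}(4). By (3) and $\MA(\mathrm K)$, $\MA^{(n+1)}$ holds. Finally,
every cone of $\hh_1$ has ccc $n$th power, so $\MA^{(n)}$ would give $\hh_1$
property K.
\end{proof}

\section{Closing remarks}

Question 3 of \cite{Peng1} asks whether one can always force MA(powerfully ccc)
and a prescribed value of the continuum with a powerfully ccc poset. We do not
settle this, but the answer is positive over the models constructed here.
Indeed, Sections 4 and 5 use only that $W$ is a ccc extension of $V_1$
satisfying (Res), $\MA(\mathrm{good})$ and $\neg$CH. If
$\kappa<\mu=\mu^{<\mu}$ in $W$, then Proposition \ref{iteration} applies again.
The poset it provides is good, so it has precaliber $\omega_1$ in $W$, and it
forces the conclusions of Theorem \ref{general} with $2^\omega=\mu$.

In the model of Corollary \ref{cor two}, ccc products are as rare as property K
allows. Our argument does not address the opposite situation, in which the ccc
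is productive and $\MA_{\omega_1}$ fails (see \cite{LT}). Nor does it allow us to
replace $\mc K_2$ by $\mc K_3$ in Theorem \ref{general}, since the protected
posets come from colorings of triples. Peng \cite{Peng2} proved that $\mc K_3$
implies $\MA_{\omega_1}$(powerfully ccc), so the following known problem is a
natural next test for the method.

\begin{question}
Does the partition axiom $\mc K_3$ imply $\MA_{\omega_1}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} U. Avraham and S. Shelah, \emph{Martin's axiom does not imply that
every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38
(1981), 161--176.

\bibitem{BMR} J. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees
in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970), 1748--1753.

\bibitem{DM} B. Dushnik and E. W. Miller, \emph{Partially ordered sets}, Amer.
J. Math. 63 (1941), 600--610.

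\bibitem{Galvin} F. Galvin, \emph{Chain conditions and products}, Fund. Math.
108 (1980), 33--48.

\bibitem{LT} P. Larson and S. Todorcevic, \emph{Chain conditions in maximal
models}, Fund. Math. 168 (2001), 77--104.

\bibitem{Peng1} Y. Peng, \emph{Distinguishing Martin's axiom from its
restrictions}, arXiv:2406.13108.

\bibitem{Peng2} Y. Peng, \emph{Fragments of Martin's axiom}, arXiv:2510.21496.

\bibitem{ST} R. M. Solovay and S. Tennenbaum, \emph{Iterated Cohen extensions
and Souslin's problem}, Ann. of Math. (2) 94 (1971), 201--245.

\bibitem{Todorcevic91} S. Todorcevic, \emph{Remarks on Martin's axiom and the
continuum hypothesis}, Canad. J. Math. 43 (1991), 832--851.

\bibitem{TV} S. Todorcevic and B. Velickovic, \emph{Martin's axiom and
partitions}, Compositio Math. 63 (1987), 391--408.

\end{thebibliography}

\end{document}
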